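# The intrinsic width of the chromoelectric flux tube at any temperature and any interquark distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caselle and Grinza found $\xi_I=T/2\sigma(T)$ for the intrinsic width of the flux tube near deconfinement in (2+1) dimensions, assuming the Svetitsky–Yaffe conjecture and a large interquark distance $R$. For the Ising gauge model we prove, without either assumption, that $\xi_I=1/M\ge T/2\sigma(T)$, where $M$ is the screening mass of the centre-neutral sector. This holds for every $R$, in any dimension and in the whole confining phase. For any compact gauge group the same lower bound holds for the slowest tail of a long flux tube. We then solve the dimensionally reduced problem at all $R$. The bound is saturated there, and the amplitude of the tail and the effective width have closed forms in terms of a Painlevé III function.

## 1 Introduction

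The flux tube of a confining lattice gauge theory (LGT) has two widths. The effective width $w$ is produced by string fluctuations. Its square grows logarithmically with $R$ at low temperature [1] and linearly near deconfinement [2]. The intrinsic width $\xi_I$ is the decay length of the exponential tails of the profile, which the Nambu–Goto string does not describe.

Caselle and Grinza [3] computed $\xi_I$ for the SU(2) and Ising LGTs in (2+1) dimensions, using the Svetitsky–Yaffe mapping [4] to the 2d Ising model. They obtained

$$\xi_I=\frac1{2m},\qquad m=\frac{\sigma(T)}{T},\tag{1}$$

where $\sigma(T)$ is the finite temperature string tension. They read the tail from the leading term at large $mR$ of the profile [5],

$$\rho_{\rm as}(R,y)=\frac{\pi R}{2K_0(mR)}\,\frac{e^{-2ml}}{l^2},\qquad l^2=y^2+\frac{R^2}4 ,\tag{2}$$

with $y$ the transverse distance.

Recent SU(2) simulations support eq. (1) down to $T=0.68\,T_c$ [6,7]. At low temperature they find a constant close to the inverse glueball mass, as suggested by compact QED [8] and by holography [9]. Two gaps remain. To our knowledge neither regime has been derived from the SU(2) or Ising gauge theory itself, and nothing has been proved between them. Moreover, the fits still use eq. (2), although the hottest data of [6] lie at $mR\lesssim1$.

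We address the first gap with positivity arguments in the lattice theory, and the second with an exact solution of the reduced model.

Several ingredients are borrowed. States of two winding strings, with energy near $2m$, are familiar in glueball spectroscopy [10]. For the Ising *spin* model, Ott and Velenik proved that even correlators decay with mass $2m$ [11]. The work closest in method to sect. 3.2 is that of Duncan and Schweinhart [12], who study Wilson loop covariances with the plaquette random-cluster model [13]. Sect. 4 starts from matrix elements found by Fonseca and Zamolodchikov [14].

## 2 Three statements on the intrinsic width in finite temperature LGTs

Consider the Wilson action at coupling $\beta>0$, with a compact gauge group, on $\mathbb Z^d\times\mathbb Z_{N_t}$. Here $d\ge2$ and $N_t=1/T\ge2$. Expectation values are taken in any limit of periodic spatial cubes of even side, and $\langle A;B\rangle$ denotes the connected correlator. The Polyakov loop is normalized so that $|P|\le1$. We set

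$$G(R)=\langle P(0)P^\dagger(R\hat1)\rangle,\qquad m=\frac{\sigma(T)}T=-\lim_{R\to\infty}\frac{\log G(R)}R .\tag{3}$$

We work throughout in the confining phase, $0<m<\infty$.

Let $O$ be a bounded, local, gauge invariant probe, and $O(y)$ its translate by $y\hat2$. The profile it measures and the corresponding decay length are

$$\rho_O(R,y)=\frac{\langle P(0)P^\dagger(R\hat1);O(y)\rangle}{G(R)},\qquad \frac1{\xi_O(R)}=-\limsup_{y\to\infty}\frac{\log|\rho_O(R,y)|}{y}.\tag{4}$$

When $O$ is a plaquette $U_p$ we write $\rho$ and $\xi_I(R)$. This is the first definition of [3], and the one measured in [6,7]. We also define the slowest tail, $\bar\xi(R)=\sup_O\xi_O(R)$.

The Wilson action is reflection positive in planes through sites and between sites [15]. Each spatial direction therefore has a Hilbert space, a vacuum and a transfer matrix $0\le\mathsf T\le1$. Let $e^{-M}$ be the norm of $\mathsf T$ on the centre-neutral states orthogonal to the vacuum.

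We shall establish the following.

**a]** For any compact gauge group,

$$\frac1M\ \ge\ \liminf_{R\to\infty}\bar\xi(R)\ \ge\ \frac T{2\sigma(T)} .\tag{5}$$

**b]** In the Ising gauge model, for every $R\ge1$ and every position and orientation of the plaquette, the $\limsup$ in eq. (4) is a limit and

$$\xi_I(R)=\bar\xi(R)=\frac1M\ \ge\ \frac T{2\sigma(T)} .\tag{6}$$

**c]** In the scaling 2d Ising model the profile is given for all $R$ and $y$ by eq. (18). Its decay length is $1/2m$ for every $R$, with the amplitude (22). The effective width is $w^2=I_2/I_0$, with $I_0$ and $I_2$ given by eqs. (28) and (29).

Statements a] and b] are theorems about the lattice gauge theory. Statement c] is an exact field theory result. As in [3], it applies to the (2+1) dimensional SU(2) and Ising LGTs through the Svetitsky–Yaffe conjecture.

## 3 Positivity and the intrinsic width in the lattice theory

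### 3.1 The 4-point correlator of Polyakov loops: the first statement

For any vector $A$ we have $(A,\mathsf T^yA)=\int\lambda^y\,d\nu_A(\lambda)$, with $\nu_A$ a positive measure on $[0,1]$. The $y$-th root of this quantity tends to the top of the support of $\nu_A$.

The operator $D_R=P^\dagger(0)P(R\hat1)-G(R)$ lies in the plane $x_2=0$. It defines a neutral vector, orthogonal to the vacuum and of norm at most one. Let $e^{-M_R}$ be the top of its spectral support, so that $M_R\ge M$.

After a fixed translation any probe lies in the half space $x_2\ge0$, and then

$$G(R)\,|\rho_O(R,y)|=|(D_R,\mathsf T^yO)|\le\|O\|\,e^{-M_Ry}.$$

The choice $O=D_R$ attains this rate. Hence

$$\bar\xi(R)=1/M_R\le1/M.\tag{7}$$

Now place four Polyakov loops at the corners of an $R\times n$ rectangle:

$$F=\langle P(0,0)\,P^\dagger(R,0)\,P^\dagger(0,n)\,P(R,n)\rangle .$$

The transfer matrix in direction 2 gives

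$$F=G(R)^2+(D_R,\mathsf T^nD_R)\le G(R)^2+e^{-nM_R}.$$

The transfer matrix in direction 1 gives

$$F=G(n)^2+(D_n,\mathsf T^RD_n)\ge G(n)^2 .$$

Therefore

$$e^{-n/\bar\xi(R)}\ \ge\ G(n)^2-G(R)^2 .\tag{8}$$

This bounds the tail at finite $R$ in terms of the interquark potential alone.

Since $G(R)\to0$, eq. (8) implies $\limsup_R M_R\le-\frac2n\log G(n)$ for each $n$. Letting $n\to\infty$ gives $\limsup_RM_R\le2m$. Together with eq. (7) this proves a], and in particular $M\le2m$.

### 3.2 The plaquette profile in the Ising gauge model: the second statement

The transfer matrix cannot tell us whether the plaquette and the pair of sources couple to the lightest neutral states. We prove that both do by comparing $\rho$, from above and from below, with the plaquette–plaquette correlator. We work in a large periodic box. No constant depends on its size, so the inequalities pass to the limit.

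**Random surfaces.** Put $\kappa=1-e^{-2\beta}$, so that $e^{\beta U_p}=e^\beta\,[\,1-\kappa+\kappa\,\delta_{U_p,1}]$. Given the gauge field, declare each plaquette open ($\omega_p=1$) independently with probability $\kappa(1+U_p)/2$, and closed ($\omega_p=0$) otherwise [12,13].

Given $\omega$, the gauge field is uniform among those with $U_p=1$ on all open plaquettes. The conditional mean of a Wilson loop $W_\gamma$ is thus the indicator of the increasing event

$$V_\gamma=\{\gamma\text{ is the boundary, mod 2, of a set of open plaquettes}\}.$$

It follows that

$${\rm Cov}(1_{V_\gamma},\omega_p)=\frac\kappa2\langle W_\gamma;U_p\rangle,\qquad {\rm Cov}(\omega_q,\omega_p)=\frac{\kappa^2}4\langle U_q;U_p\rangle\quad(q\ne p).\tag{9}$$

Given the rest of $\omega$, a plaquette is open with probability $\kappa$ if its boundary already bounds an open surface, and with probability $\tanh\beta<\kappa$ otherwise. This probability increases with $\omega$. We use two standard consequences ([16], ch. 2):

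- Increasing functions of $\omega$ have non-negative covariance (the FKG inequality).
- The measures conditioned on $\omega_p=0$ and on $\omega_p=1$ can be realized jointly by configurations $\omega^-\le\omega^+$ (Holley's theorem).

**Lower bound.** Let $\Sigma$ be a finite set of plaquettes in which every non-empty subset has a non-empty boundary. Let $\bar\Sigma\supset\Sigma$ consist of all plaquettes that contain a link of $\Sigma$, and put $\eta=\min(\tanh\beta,e^{-2\beta})$. We claim that, for $q\in\Sigma$ and $p\notin\bar\Sigma$,

$$\langle W_{\partial\Sigma};U_p\rangle\ \ge\ \frac\kappa2\,\eta^{|\bar\Sigma|}\,\langle U_q;U_p\rangle\ \ge0 .\tag{10}$$

Start from the pair $\omega^-\le\omega^+$. Update each plaquette of $\bar\Sigma\setminus\{q\}$ once by heat bath, using the same fresh uniform random number in both copies. This preserves the two distributions and their order, and does not change $\omega_q^\pm$.

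A random number below $\tanh\beta$ opens the plaquette in both copies, and one above $\kappa$ closes it in both. So with probability at least $\eta^{|\bar\Sigma|}$, independently of the initial pair, the update opens all of $\Sigma\setminus\{q\}$ and closes all of $\bar\Sigma\setminus\Sigma$.

In that case $V=V_{\partial\Sigma}$ holds if and only if $q$ is open. If $q$ is open, $\Sigma$ itself is the required surface. Conversely, let $\Sigma'$ be open with $\partial\Sigma'=\partial\Sigma$. The plaquettes of $\Sigma'\setminus\Sigma$ contain no link of $\Sigma$, so $\partial(\Sigma'\cap\Sigma)=\partial\Sigma$. Then $\Sigma\setminus\Sigma'$ has no boundary and must be empty, so $q$ is open.

For the updated pair we conclude that

$${\rm Prob}(\omega^+\in V,\ \omega^-\notin V)\ \ge\ \eta^{|\bar\Sigma|}\,{\rm Prob}(\omega_q^+=1,\ \omega_q^-=0).$$

For any function $f$ we have ${\rm Cov}(f,\omega_p)={\rm Var}(\omega_p)\,{\rm E}[f(\omega^+)-f(\omega^-)]$. Since $1_V$ and $\omega_q$ are increasing, the last inequality reads ${\rm Cov}(1_V,\omega_p)\ge\eta^{|\bar\Sigma|}{\rm Cov}(\omega_q,\omega_p)\geq 0$. By eq. (9), this is eq. (10).

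**Upper bound.** Here we follow the FKG argument of Lebowitz and Simon [17]. Let $A$ and $B$ be multilinear polynomials in the plaquettes of two disjoint finite sets $\Sigma_A$ and $\Sigma_B$. Replacing each $U_q$ by $2\omega_q/\kappa-1$ gives functions $\hat A,\hat B$ of $\omega$. By conditional independence, $\langle A;B\rangle={\rm Cov}(\hat A,\hat B)$.

With $k_A=2\max|\hat A|$, both functions $k_A\sum_{q\in\Sigma_A}\omega_q\pm\hat A$ are increasing, and likewise for $B$. Adding the four FKG inequalities in pairs gives

$$|\langle A;B\rangle|\le\frac{\kappa^2}4\,k_Ak_B\sum_{q\in\Sigma_A}\sum_{p\in\Sigma_B}\langle U_q;U_p\rangle .\tag{11}$$

**Conclusion.** Fix a plaquette $q_0$ in the plane $x_2=0$ and put $\Gamma(y)=\langle U_{q_0};U_{q_0}(y)\rangle$. By the spectral representation, $\Gamma(y)^{1/y}\to e^{-M'}$ for some $M'\ge M$. We write $f\asymp g$ when each of $f,g$ is bounded by a constant times the other at large $y$.

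First take $\Sigma$ to be five faces of a cube, so that $W_{\partial\Sigma}$ is the sixth plaquette. Eq. (10) shows that any two faces of a cube have comparable correlations with a distant plaquette. Any two plaquettes are joined by a finite chain of cubes. Applying this at both ends of the correlator,

$$\langle U_q;U_p(y)\rangle\asymp\Gamma(y)\qquad\text{for all fixed }p,q.\tag{12}$$

Next, every local, gauge invariant, neutral observable is a polynomial in plaquettes, because a cycle with even winding number bounds a surface. For such an $O$ with zero mean, eqs. (11) and (12) give $(O,\mathsf T^yO)\le{\rm const}\cdot\Gamma(y)$ at large $y$. Its spectral measure is therefore supported in $[0,e^{-M'}]$. These vectors are dense among the neutral states orthogonal to the vacuum, so $M'=M$.

Finally take $\Sigma$ to be the strip of $RN_t$ plaquettes between the two Polyakov loops. Eqs. (10)–(12) give

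$$\rho(R,y)\asymp\Gamma(y)\qquad\text{for every }R\ge1 .\tag{13}$$

Thus $\xi_I(R)=1/M$, and eq. (7) together with $M\le2m$ completes the proof of b]. Eq. (13) also shows that any power of $y$ multiplying the exponential is independent of $R$.

## 4 Dimensional reduction and the exact profile

The Svetitsky–Yaffe mapping sends $P$ to the spin $\sigma$ of the high temperature Ising field theory of mass $m$. It sends the subtracted plaquette to a multiple of the subtracted energy density $\epsilon$ [18]. Dropping this constant factor,

$$\rho(R,y)=\frac{\langle\sigma(-R/2,0)\,\sigma(R/2,0)\,\epsilon(0,y)\rangle}{\langle\sigma(-R/2,0)\,\sigma(R/2,0)\rangle}.$$

In this section lengths are in units of $1/m$, with $r=mR$ and $h=r/2$. Dots denote $\partial_r$ and primes denote $\partial_y$.

### 4.1 The 3-point correlator $\langle\sigma\epsilon\sigma\rangle$ at any distance: the third statement

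The two-point function is governed by the positive Painlevé III function $\varphi(r)$ of [19]:

$$\ddot\varphi+\frac{\dot\varphi}r=\frac12\sinh2\varphi,\qquad \varphi\simeq\frac2\pi K_0(r)\ \ (r\to\infty),\qquad \varphi=-\log\frac{r\Omega}2+O(r^4\Omega^2)\ \ (r\to0),\tag{14}$$

where $\Omega=-\log(e^{\gamma_E}r/8)$. We abbreviate

$$s=\sinh\varphi,\quad c=\cosh\varphi,\quad \tau=\coth\frac\varphi2,\quad v=h(c-\dot\varphi),\quad \Lambda=\exp\Big(-\int_r^\infty\sinh\varphi(t)\,dt\Big).$$

Note that $\tau s-c=1$ and $\tau c-s=\tau$.

We need the following results from sects. 4.2 and 4.3 of [14], where our $\sigma$ appears as the disorder field of the ordered phase. Write the functions $\Psi_\pm(r,\theta)$ of that paper as $\sqrt2\,(C\pm S)$, with $C$ even and $S$ odd in the rapidity $\theta$. Their Lax equations become

$$\begin{aligned}2\dot C&=s\cosh\theta\,C-c\sinh\theta\,S,&\qquad\partial_\theta C&=h\,[\,s\sinh\theta\,C-(c\cosh\theta+\dot\varphi)S\,],\\ 2\dot S&=c\sinh\theta\,C-s\cosh\theta\,S,&\partial_\theta S&=h\,[\,(c\cosh\theta-\dot\varphi)C-s\sinh\theta\,S\,].\end{aligned}\tag{15}$$

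The limits are $C+iS\simeq e^{ih\sinh\theta}$ for $r\to\infty$, and $C\pm S\simeq\sqrt{\pi/2\Omega}\;e^{\pm\theta/2}$ for $r\to0$. With $C_i=C(r,\theta_i)$, $S_i=S(r,\theta_i)$ and $\theta_{12}=\theta_1-\theta_2$, the two-particle matrix element is, up to a conventional sign,

$$\frac{\langle0|\sigma\sigma|\theta_1\theta_2\rangle}{\langle\sigma\sigma\rangle}=2iB,\qquad B=\tau\,(S_1C_2-C_1S_2)-\tanh\frac{\theta_{12}}2\,(C_1C_2-S_1S_2).\tag{16}$$

We take $y$ as Euclidean time. Acting on the vacuum, $\epsilon$ creates only two-particle states, with amplitude $-2\pi i\sinh(\theta_{12}/2)$ [5]. The spectral expansion in this channel therefore has a single term. Choosing the sign of $\epsilon$ as in eq. (2), we have exactly, for $y>0$,

$$\rho=\int\frac{d\theta_1d\theta_2}{2\pi}\,\sinh\frac{\theta_{12}}2\;B\;e^{-y(\cosh\theta_1+\cosh\theta_2)} .$$

To factorize this integral, define

$$a(y)=\int\frac{d\theta}{\sqrt{2\pi}}\cosh\frac\theta2\;C\,e^{-y\cosh\theta},\qquad b(y)=\int\frac{d\theta}{\sqrt{2\pi}}\sinh\frac\theta2\;S\,e^{-y\cosh\theta},\tag{17}$$

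and put $X=a^2+b^2$, $Y=a^2-b^2$, $Z=2ab$. By parity, the first term of $B$ contributes $\tau Z$. In the second term we use

$$\frac{\sinh^2(\theta_{12}/2)}{\cosh(\theta_{12}/2)}=\cosh\frac{\theta_{12}}2-\frac{2\cosh\frac{\theta_1+\theta_2}2}{\cosh\theta_1+\cosh\theta_2}.$$

The last denominator amounts to an integration over $y$, and we obtain

$$\boxed{\ \rho(r,y)=\tau Z(y)-X(y)+2\int_y^\infty Y(t)\,dt\ }\tag{18}$$

The functions $a,b$ obey a closed linear system, of the kind familiar from the work of Sato, Miwa and Jimbo [20]. To derive it, integrate over $\theta$ the total derivatives of $\sinh\frac\theta2\,Ce^{-y\cosh\theta}$ and of $\cosh\frac\theta2\,Se^{-y\cosh\theta}$. Use eq. (15) and

$$\sinh\tfrac\theta2\sinh\theta=(\cosh\theta-1)\cosh\tfrac\theta2,\qquad \cosh\tfrac\theta2\sinh\theta=(\cosh\theta+1)\sinh\tfrac\theta2 .$$

The result is

$$\begin{aligned}\tfrac12a+(y-hs)(a'+a)+h(c\,b'-\dot\varphi\,b)&=0,\\ \tfrac12b+(y+hs)(b'-b)-h(c\,a'+\dot\varphi\,a)&=0 .\end{aligned}\tag{19}$$

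In the same way, the $r$ equations in (15) give

$$2\dot a=c\,(b'-b)-s\,a',\qquad 2\dot b=s\,b'-c\,(a'+a).\tag{20}$$

The coefficients of $(a',b')$ in eq. (19) have determinant $l^2=y^2+h^2>0$. Hence $a$ and $b$ extend to all real $y$.

### 4.2 Large-$y$ behaviour: the intrinsic width and its amplitude

At $\theta=0$, eq. (15) and the large $r$ limit give $C=\sqrt\Lambda$ and $\partial_\theta S=v\sqrt\Lambda$. Laplace's method in eq. (17) then yields

$$a=\sqrt{\Lambda/y}\;e^{-y}\,[1+k/y+O(y^{-2})],\qquad b=\frac v{2y}\,a\,[1+O(y^{-1})],\tag{21}$$

with $k$ independent of $y$. This singles out one solution of eq. (19). The whole profile is thus fixed by the three numbers $\varphi,\dot\varphi,\Lambda$.

In $X-2\int_y^\infty Y$ both the leading term and $k$ cancel, leaving $\Lambda e^{-2y}/2y^2$. Therefore

$$\rho=\mathcal A(r)\,\frac{e^{-2y}}{y^2}\,[1+O(y^{-1})],\qquad \mathcal A(r)=\Lambda\Big(v\tau-\frac12\Big).\tag{22}$$

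The amplitude never vanishes. Eq. (14) gives $2\dot v=c-2sv$, and so

$$\frac d{dr}\big[\Lambda(2v-1)\big]=\Lambda e^{-\varphi}>0 .$$

Since $v\to\frac12$ as $r\to0$, we have $v>\frac12$ for all $r>0$. As $\tau>1$, it follows that $\mathcal A>0$. Hence $\xi_I=1/2m$ at every interquark distance.

### 4.3 The moments of the profile: the effective width

Put $\mu=h(cv-s/2)$ and $\nu=h(c/2-sv)$. Solving eq. (19) for the derivatives,

$$l^2a'=(\mu-l^2-\tfrac y2)\,a+(\nu-vy)\,b,\qquad l^2b'=(l^2-\mu-\tfrac y2)\,b-(\nu+vy)\,a .$$

The bilinears then obey

$$\begin{aligned}l^2X'+yX&=2(\mu-l^2)Y-2vyZ,\\ l^2Y'+yY&=2(\mu-l^2)X+2\nu Z,\\ l^2Z'+yZ&=-2\nu Y-2vyX .\end{aligned}\tag{23}$$

Inserting these in the derivative of eq. (18), and using $2(\tau\nu+\mu)=h(\tau-2v)$,

$$-l^2\rho'=(2v\tau-1)\,yX+(\tau-2v)(yZ+hY).$$

The correlator is smooth and even in $y$, so $\rho'(0)=0$ and $(\tau-2v)\,Y(0)=0$. The factor $\tau-2v$ is analytic in $r$ and positive at large $r$. By continuity, $Y(0)=0$ for all $r$.

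Eqs. (19) and (20) are invariant under $(y,a,b)\to(-y,b,a)$, so $b(y)=\pm a(-y)$. Consequently $X$ and $Z$ are even, $Y$ is odd, and all three decay exponentially in both directions. Eqs. (18) and (20) then hold on the whole line.

Write $X_n=\int_{-\infty}^\infty y^nX\,dy$, and similarly $Y_n$ and $Z_n$. For even $n$, eq. (18) gives

$$I_n\equiv\int_{-\infty}^\infty y^n\rho\,dy=\tau Z_n-X_n+\frac2{n+1}Y_{n+1}.\tag{24}$$

Let $J=\int(ab'-a'b)\,dy$. Multiply the two eqs. (19) by $b$ and $a$ respectively, add and integrate. Then repeat with $a$ and $b$. This gives

$$s(J-Z_0)=\dot\varphi X_0,\qquad Y_1=h\,(sX_0-cJ+\dot\varphi Z_0).\tag{25}$$

Eq. (20) gives $\dot X_0=c(J-Z_0)$ and $\dot Z_0=sJ-cX_0$. Eliminating $J$,

$$\dot X_0=\dot\varphi\coth\varphi\;X_0,\qquad \dot Z_0=sZ_0+(\dot\varphi-c)X_0 .$$

The general solution is $X_0=k_1s$ and $Z_0=k_1c+k_2\Lambda$.

The constants are fixed at large $r$, where $\varphi=O(e^{-r})$. Gronwall's inequality applied to the $r$ equations in (15) gives, for $y\ge1$,

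$$a+ib=\frac{e^{-l}}{\sqrt{y-ih}}+O(e^{-r-y}),\tag{26}$$

and eq. (19) carries this estimate down to $y=0$. Thus $X_0\simeq\int e^{-2l}dy/l=2K_0(r)\simeq\pi\varphi$, while $Z_0\to0$. So $k_1=-k_2=\pi$, and with eq. (25),

$$X_0=\pi s,\qquad Z_0=\pi(c-\Lambda),\qquad Y_1=\pi(v\Lambda-h).\tag{27}$$

The higher moments follow algebraically from eq. (23), since

$$\int y^n(l^2X'+yX)\,dy=-(n+1)X_{n+1}-nh^2X_{n-1},$$

and likewise for $Y$ and $Z$. Take the second equation with $n=0$, then the third and the first with $n=1$. Using $\mu s+\nu c=h/2$,

$$\begin{aligned}2X_2&=Y_1+2(\mu-h^2)X_0+2\nu Z_0=\pi\,[(v-2\nu)\Lambda-2h^2s],\\ 2Z_2&=2\nu Y_1+2vX_2-h^2Z_0=\pi\,[(v^2+h^2)\Lambda-2h^2c],\\ 2Y_3&=2X_2+h^2X_0+2(\mu-h^2)Y_1-2vZ_2=\pi\,[2h^3+(v-2\nu+2\mu v-3h^2v-v^3)\Lambda].\end{aligned}$$

Substituting in eq. (24), we obtain $w^2=I_2/I_0$ with

$$\frac{I_0}\pi=\tau-2h+(2v-\tau)\Lambda,\tag{28}$$

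$$\frac{I_2}\pi=\frac23h^3-\tau h^2+\Lambda\Big[\frac\tau2(v^2+h^2)-\frac v6-\frac{v^3}3-h^2v+\frac h6\big(c+4cv^2-4sv\big)\Big].\tag{29}$$

This completes c]. The same recursion gives every higher moment.

### 4.4 Large and small interquark distance: two checks

At large $r$ we have $\tau\simeq\pi/K_0(r)$, and the term $\tau Z$ dominates eq. (18). Eq. (26) gives $Z\simeq he^{-2l}/l^2$, which reproduces eq. (2) including its normalization. Eqs. (28) and (29) reduce to

$$w^2\simeq h^2\left[\frac{K_1(r)}{\int_r^\infty K_0(t)\,dt}-1\right]=\frac r4-\frac18+\dots,$$

in agreement with [3,7].

At small $r$ we have $\tau\simeq1+r\Omega$, $v=\frac12+O(r^2\Omega)$ and $\Lambda=C(r,0)^2\simeq\pi/2\Omega$. The logarithms cancel in eqs. (22), (28) and (29), leaving

$$I_0\to\pi,\qquad \mathcal A\simeq\frac{\pi r}4,\qquad I_2\simeq\frac{\pi^2r}{16}.\tag{30}$$

All three values can be obtained independently. For $y\ll1$ the profile is the conformal one, $\rho=h/l^2$, whose integral is $\pi$. For $y\gg r$ the operator product expansion gives

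$$\rho\simeq\frac r2\langle\epsilon(y)\epsilon(0)\rangle=\frac r2\,[K_1^2(y)-K_0^2(y)].$$

This has tail amplitude $\pi r/4$ and second moment $\pi^2r/16$.

## 5 Discussion

### 5.1 Temperature dependence of the intrinsic width

Eq. (6) is our main result. In the Ising gauge model it identifies $\xi_I$ at every temperature of the confining phase and proves that it is independent of $R$. Whenever $\sigma(T)$ vanishes at $T_c$, it forces $\xi_I$ to diverge at least as fast as $T/2\sigma(T)$. In [3] the divergence had to be assumed in order to use dimensional reduction, and was then checked for consistency.

Eq. (1) is the case in which the bound is saturated, and it cannot hold at all temperatures. Eq. (10), applied to a single cube, gives $\Gamma(y+1)\ge{\rm const}\cdot\Gamma(y)$ at large $y$, with a constant that depends only on $\beta$ and $d$. So $M$ stays bounded as $N_t\to\infty$, and the inequality in eq. (6) is strict once $2N_t\,\sigma(T)$ exceeds that bound.

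Eq. (5) also allows a rough estimate for SU(2) in (2+1) dimensions. The zero temperature glueball mass $M_0$ cannot govern the slowest tail of a long flux tube once $2m<M_0$. Take the Nambu–Goto approximation $m^2\approx\sigma_0^2/T^2-\pi\sigma_0/3$, with $\sigma_0=\sigma(0)$, together with $M_0\approx4.7\sqrt{\sigma_0}$ and $T_c\approx1.1\sqrt{\sigma_0}$ [21]. Then $2m<M_0$ above $T\approx0.35\,T_c$. This is consistent with [7], where the low temperature fits work up to $0.34\,T_c$ and fail at $0.49\,T_c$.

### 5.2 Range of validity of the large distance formula

At fixed $R$, the limit $T\to T_c$ is the limit $mR\to0$, so eq. (2) always fails close enough to the transition. Its tail amplitude is then too small by the divergent factor $K_0(mR)/2$.

The exact squared width is linear in $R$ at both ends of the scaling region, with different slopes:

$$w^2\simeq\frac\pi{16}\,\frac{RT}{\sigma(T)}\quad(mR\ll1),\qquad\qquad w^2\simeq\frac14\,\frac{RT}{\sigma(T)}\quad(mR\gg1).$$

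Eq. (2) would give $1/2\pi$ in place of $\pi/16$. Eq. (18) has the same two parameters as eq. (2), a mass and a normalization, and can replace it in fits.

### 5.3 What remains open

For non-abelian groups, statement a] concerns the most sensitive probe and long flux tubes. We expect eq. (6) to hold for the plaquette there too, but our proof uses correlation inequalities that are not available for SU($N$). The saturation $M=2m$ near $T_c$ still rests on the Svetitsky–Yaffe conjecture. We have not treated the two definitions of $\xi_I$ in [3] that involve two plaquettes.
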